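\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vis}{\partial_{\mathrm{vis}}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Bis}{Bis}
\DeclareMathOperator{\vol}{vol}

\title[Sides of ideal Poisson--Voronoi tessellations]{A short proof of the dichotomy for ideal Poisson--Voronoi tessellations of Finsler symmetric spaces}
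\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davalo--Riestenberg--Wienhard showed that the ideal Poisson--Voronoi tessellation of a symmetric space with a polyhedral Finsler metric obeys a dichotomy: almost surely all its sides are bounded, or almost surely any two cells share an unbounded side. One face of the unit ball decides which case occurs. We give a short, self-contained proof, which includes the construction of the tessellation. The geometry reduces to comparing one horofunction with one Riemannian Busemann function, and Kolmogorov's zero--one law replaces the decay of matrix coefficients. The proof also shows that each side stays logarithmically close to a flat and has the same limit set as this flat.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A family $\Pi$ of real functions on a space $X$ divides it into \emph{Voronoi cells}, according to which function is smallest:
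\begin{equation}\label{eq:cell}
\cC_u=\{x\in X\mid u(x)\le u'(x)\text{ for all }u'\in\Pi\},\qquad u\in\Pi .
\end{equation}
The intersection of two distinct cells is called a \emph{side}. The distance functions to the points of a Poisson process give the Poisson--Voronoi tessellation. When the intensity tends to zero these points escape to infinity, but the tessellation may still have a non-trivial limit, the \emph{ideal Poisson--Voronoi tessellation}.

Such limits were considered by Bhupatiraju \cite{Bhu} and Budzinski--Curien--Petri \cite{BCP}. For real hyperbolic spaces they were studied by D'Achille--Curien--Enriquez--Lyons--\"Unel \cite{DCELU}, and there the sides are bounded. Fr\k{a}czyk--Mellick--Wilkens \cite{FMW} discovered that in a Riemannian symmetric space of higher rank every two cells share an unbounded side. For $\ell^1$ products see \cite{DA,DGKRW}, and for general convergence criteria see \cite{DK}.

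Davalo--Riestenberg--Wienhard \cite{DRW} then proved that both behaviors occur among polyhedral Finsler metrics, and determined which metric has which. The purpose of this paper is to simplify their proof. Theorems \ref{thm:measure}, \ref{thm:criterion} and \ref{thm:dichotomy} below are theirs; we reprove them without using any result of \cite{DRW} or \cite{FMW}.

\subsection{Polyhedral Finsler metrics and the limit measure}

Let $\X=G/K$ be a symmetric space of non-compact type, with base point $o$, Riemannian distance $d$, volume $\Leb$, Cartan subspace $\fa$ and Weyl group $W$. Let $N$ be a $W$-invariant, possibly asymmetric, norm on $\fa$ whose unit ball is a polytope. It defines a $G$-invariant distance $d^N$ on $\X$.

Let $\rho$ be the half sum of the positive roots, counted with multiplicity. Let $F$ be the relative interior of the face of the unit ball on which $\rho$ is maximal; it is called $F_\rho$ in \cite{DRW}. For $f\in F$, the \emph{standard horofunction}
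\begin{equation}\label{eq:h}
h(x)=\lim_{t\to+\infty}\big(d^N(x,e^{tf}o)-t\big)
\end{equation}
does not depend on $f$. We write $\cO$ for its $G$-orbit in the space of functions on $\X$. Put $\iota_t(y)=d^N(\cdot,y)-t$ and $m_t=\Leb\{y\mid d^N(o,y)\le t\}$.

\begin{mainthm}\label{thm:measure}
As $t\to+\infty$, the measures $m_t^{-1}(\iota_t)_*\Leb$ converge vaguely to a non-zero $G$-invariant measure $\mu$ carried by $\cO$. Up to a scalar, $\mu$ is the only invariant Radon measure on this homogeneous space.
\end{mainthm}

The ideal Poisson--Voronoi tessellation of $(\X,d^N)$ is the family of cells \eqref{eq:cell} of a Poisson process $\Pi$ on $\cO$ with intensity $\mu$.

\subsection{The proper-on-bisector property}

The \emph{bisector} of $h_1,h_2\in\cO$ is the set $\Bis(h_1,h_2)=\{h_1=h_2\}\subset\X$. Following \cite{DRW}, the orbit $\cO$ has the \emph{proper-on-bisector property} if $h_1$ is proper and bounded from below on $\Bis(h_1,h_2)$ whenever the pair is generic (Definition \ref{def:generic}). Let $w_0\in W$ be the longest element, and set
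\[
V=\Span(F-F),\qquad E=V\cap w_0V .
\]

\begin{mainthm}\label{thm:criterion}
The orbit $\cO$ has the proper-on-bisector property if and only if $E=\{0\}$.
\end{mainthm}

\subsection{Ideal Poisson--Voronoi tessellations}

The main theorem of \cite{DRW} is the following.

\begin{mainthm}[{\cite[Theorem 6.4]{DRW}}]\label{thm:dichotomy}
Let $d^N$ be any polyhedral Finsler metric on $\X$.
\begin{enumerate}
\item If $\cO$ has the proper-on-bisector property, then almost surely $\cC_{h_1}\cap\cC_{h_2}$ is bounded for all distinct $h_1,h_2\in\Pi$.
\item Otherwise, almost surely $\cC_{h_1}\cap\cC_{h_2}$ is unbounded for all distinct $h_1,h_2\in\Pi$.
\end{enumerate}
\end{mainthm}

Our proof gives a more precise statement, which to our knowledge is new.

\begin{mainthm}\label{thm:shape}
Almost surely, for every side $S$ there are a flat $Y\subset\X$ of dimension $\dim E$ and a constant $C$ such that
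\[
d(x,Y)\le C\log\big(2+d(o,x)\big)\qquad\text{for all }x\in S,
\]
and the set of accumulation points of $S$ in the visual boundary is exactly $\vis Y$.
\end{mainthm}

\subsection{Comparison with earlier proofs}

The proof in \cite{DRW} first describes all horofunctions and their stabilizers. It controls bisectors through the Bruhat order, and identifies $\mu$ by projecting and truncating measures on the flat. It obtains unbounded sides as in \cite{FMW}, from a Howe--Moore type theorem and the Kochen--Stone lemma. Three observations replace these steps.

\begin{itemize}
\item[-] The horofunction $h$ dominates a Riemannian Busemann function $b$ in the direction of $\rho$. This direction is regular, so $b+w_0b$ is positive off the model flat. Hence the convex function $\max(h,w_0h)$ is non-negative and vanishes exactly on $e^Eo$.
\item[-] Almost every horofunction tends to $+\infty$ along a given ray. The upper limit of $\min_{u\in\Pi}u$ along the ray is therefore a tail variable, and invariance forces it to be $+\infty$.
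\item[-] A single application of dominated convergence gives both the volume of balls and the limit measure.
\end{itemize}

Several other ingredients are borrowed. From \cite{DRW} we keep the use of the Mecke formula, the Borel--Cantelli estimate for bounded sides, the intermediate value argument for finding points on a bisector, and the change of variables used there for the volume of balls. Maucourant \cite{Mau} carried out a closely related computation for Haar measures in linear representations. The idea of moving along the common stabilizer of two horofunctions comes from \cite{FMW}. Finsler distances are written as maxima of Busemann functions in Kapovich--Leeb \cite{KL} and in \cite{DRW}. We do not revisit the results of \cite{DRW} on other orbits of horofunctions or on the Selberg invariant.

\subsection{Organization of the paper}

Section \ref{sec:prelim} lists the classical facts we use, and Section \ref{sec:horo} constructs $h$. Theorem \ref{thm:criterion} is proved in Section \ref{sec:bis}, Theorem \ref{thm:measure} in Section \ref{sec:measure}, and Theorems \ref{thm:dichotomy} and \ref{thm:shape} in Section \ref{sec:ipvt}.

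\section{Preliminaries}\label{sec:prelim}

\subsection{Geometry of symmetric spaces}

The group $G$ is connected, semisimple and non-compact, with finite center. Let $\Sigma^+$ be the set of positive roots, $m_\alpha$ their multiplicities and $\fa^+$ the \emph{closed} Weyl chamber. Let $G=Ue^{\fa}K$ be the Iwasawa decomposition and $P\supset Ue^\fa$ the minimal parabolic subgroup. We fix a representative of $w_0$ in $K$. The form $\rho$ is strictly dominant, it is positive on $\fa^+\setminus\{0\}$, and $\rho\circ w_0=-\rho$.

The words geodesic, convex and Lipschitz always refer to the Riemannian metric. The group acts on functions by $(gu)(x)=u(g^{-1}x)$, and $u\approx u'$ means that $u-u'$ is bounded on $\X$. Define
\[
\pi\colon\X\to\fa,\quad \pi(ne^ao)=a\quad(n\in U),\qquad\text{and}\qquad b=-\rho\circ\pi .
\]
We use the following classical facts; see \cite{Ebe} for the first two.

\begin{enumerate}
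\item[(S1)] For a dominant form $\omega\ne0$, the function $-\omega\circ\pi$ is $\|\omega\|$ times the Busemann function of the ray from $o$ in the direction dual to $\omega$. In particular it is convex and $\|\omega\|$-Lipschitz.
\item[(S2)] The Busemann functions of the two halves of a geodesic line have a non-negative sum, which vanishes exactly on the union of the parallel lines. For a regular line this union is the maximal flat containing it. Applied to the direction of $\rho$, this says that $b+w_0b\ge0$, with equality exactly on $e^\fa o$.
\item[(S3)] (Kostant \cite{Kos}.) For $k\in K$ and $a\in\fa$, the vector $\pi(ke^ao)$ lies in the convex hull of $Wa$.
\item[(S4)] The group $P$ fixes the endpoint of each ray $t\mapsto e^{ta}o$ with $a\in\fa^+\setminus\{0\}$. The map $(n,p)\mapsto nw_0p$ is a homeomorphism from $U\times P$ onto $Pw_0P$, which is open and of full Haar measure in $G$ \cite[Chapters VII--VIII]{Kna}.
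\item[(S5)] (Polar coordinates \cite[Chapter I, Theorem 5.8]{Hel}.) With $s_+=\max(s,0)$ and a suitable normalization of $\Leb$,
\[
\int_\X\phi\dd\Leb=\int_K\int_\fa\phi(ke^ao)\,e^{2\rho(a)}\Phi(a)\dd a\dd k,\qquad
\Phi(a)=\prod_{\alpha\in\Sigma^+}\big(1-e^{-2\alpha(a)}\big)_+^{m_\alpha}.
\]
\end{enumerate}

\subsection{Finsler metrics}

The distance $d^N$ is the $G$-invariant function on $\X\times\X$ with $d^N(e^ao,e^{a'}o)=N(a'-a)$. Write $N=\max_{\omega\in\Omega}\omega$, where $\Omega$ is the finite $W$-invariant set of vertices of the dual unit ball, and put $L=\max_{\omega\in\Omega}\|\omega\|$.

Multiplying $N$ by a constant multiplies all horofunctions by that constant and changes no cell. We therefore assume from now on that \emph{the maximum of $\rho$ on the unit ball is $1$}. Thus $\rho\le N$ and $\overline F=\{N=\rho=1\}$.

\begin{lem}\label{lem:finsler}
The function $d^N$ satisfies the triangle inequality, is $L$-Lipschitz in each variable, and is convex in the first variable. Moreover $d^N(x,y)\ge b(x)-b(y)$.
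\end{lem}

\begin{proof}
We claim that $N(\pi(y)-\pi(x))\le d^N(x,y)$. The group $Ue^\fa$ acts transitively on $\X$ and changes $\pi$ by constants, so we may take $x=o$. The claim is then (S3), since $N$ is convex and $W$-invariant. As $\rho\le N$, the last assertion follows. The claim also gives the inequality $\ge$ in
\[
d^N(x,y)=\max\big\{\omega(\pi(gy)-\pi(gx))\;\big|\;g\in G,\ \omega\in\Omega\text{ dominant}\big\}.
\]
For equality, choose $g$ with $gx=o$ and $gy=e^ao$, $a\in\fa^+$; in each $W$-orbit of forms, the dominant one is largest at $a$. This formula and (S1) imply the other assertions.
\end{proof}

Let $\Omega_F$ be the set of $\omega\in\Omega$ which equal $1$ on $F$, and put $H=\max_{\omega\in\Omega_F}\omega$.

\begin{lem}\label{lem:polytope}
\begin{enumerate}
\item[(i)] For $f\in F$ and $a\in\fa$, we have $N(tf+a)=t+H(a)$ for all large $t$.
\item[(ii)] We have $H\ge\rho$, with equality on $\Span F$. If $H(a)\le0\le\rho(a)$, then $a\in V$.
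\item[(iii)] Each positive root is either identically zero or strictly positive on $F$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $F$ is relatively open, a linear form with an extremum on $F$ is constant on $F$. So $\omega(f)<1$ for $\omega\in\Omega\setminus\Omega_F$, which gives (i).

By (i), $H(a)-\rho(a)=(N-\rho)(tf+a)\ge0$ for large $t$. Each $\omega\in\Omega_F$ agrees with $\rho$ on $F$, hence on $\Span F$. If $H(a)\le0\le\rho(a)$, then both numbers vanish. So $f+a/t\in\overline F$ for large $t$, and $a\in V$. This proves (ii).

If $\alpha(f)<0$ for some $\alpha\in\Sigma^+$ and $f\in F$, reflecting $f$ in $\ker\alpha$ would preserve $N$ and increase $\rho$. Hence $\alpha\ge0$ on $F$, and (iii) follows from the first sentence of the proof.
\end{proof}

\section{The standard horofunction}\label{sec:horo}

It is convenient to define $h$ by an infimum which involves no choice of $f$:
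\[
h(x)=\inf_{a\in\Span F}\big(d^N(x,e^ao)-\rho(a)\big).
\]
Let $Q$ be the stabilizer in $G$ of the endpoint of the ray $t\mapsto e^{tf}o$, for $f\in F$. By Lemma \ref{lem:polytope}(iii), this parabolic subgroup contains $P$ and does not depend on $f$.

\begin{prop}\label{prop:h}
The limit \eqref{eq:h} holds locally uniformly, for every $f\in F$. Moreover:
\begin{enumerate}
\item[(i)] $h\ge b$, and $e^vh=h$ for $v\in V$;
\item[(ii)] $h$ is convex and $L$-Lipschitz, and $h(e^ao)=H(-a)$ for $a\in\fa$;
\item[(iii)] $qh\approx h$ for every $q\in Q$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{lem:finsler} gives $d^N(x,e^ao)-\rho(a)\ge b(x)$, so $h\ge b$. Translation by $v\in V$ preserves $\Span F$ and $\rho$, so $e^vh=h$.

For $a\in\Span F$ and large $t$, Lemma \ref{lem:polytope} gives $d^N(e^ao,e^{tf}o)=t-\rho(a)$. By the triangle inequality,
\[
h(x)\le d^N(x,e^{tf}o)-t\le d^N(x,e^ao)-\rho(a).
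\]
This proves \eqref{eq:h} pointwise, hence locally uniformly, as all these functions are $L$-Lipschitz. Now (ii) follows from Lemmas \ref{lem:finsler} and \ref{lem:polytope}(i). Finally, (iii) holds because $d(qe^{tf}o,e^{tf}o)$ is bounded for $t\ge0$.
\end{proof}

\section{Bisectors}\label{sec:bis}

\subsection{The model pair}

Put $M=\max(h,w_0h)$ and $Z=e^Eo$.

\begin{lem}\label{lem:model}
The function $M$ is non-negative and its zero set is $Z$. There is $c>0$ such that $M(x)\ge c\,(d(x,Z)-1)$ for all $x\in\X$.
\end{lem}

\begin{proof}
Both $h$ and $w_0h$ are $e^E$-invariant and vanish at $o$, so $M=0$ on $Z$. By Proposition \ref{prop:h}(i) and (S2),
\[
2M\ge b+w_0b\ge0,
\]
and $M(x)=0$ forces $x=e^ao$ for some $a\in\fa$. In that case $H(-a)\le0$ and $H(-w_0a)\le0$. Since $H\ge\rho$ and $\rho(w_0a)=-\rho(a)$, we get $\rho(a)=\rho(w_0a)=0$. By Lemma \ref{lem:polytope}(ii), both $a$ and $w_0a$ lie in $V$. Thus $x\in Z$.

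The set of points at distance $1$ from $Z$ is compact modulo $e^E$, so $M\ge c>0$ on it. If $d(x,Z)\ge1$, convexity of $M$ along the shortest segment from $Z$ to $x$ gives $M(x)\ge c\,d(x,Z)$.
\end{proof}

\subsection{Generic pairs}

\begin{defn}\label{def:generic}
A pair in $\cO\times\cO$ is \emph{generic} if it can be written $(g_1h,g_2h)$ with $g_1^{-1}g_2\in Qw_0Q$, that is, with the flags $g_1Q$ and $g_2Q$ in generic position.
\end{defn}

\begin{prop}\label{prop:bis}
For every generic pair $(h_1,h_2)$ there are a translate $Y=gZ$ and a constant $C$ such that:
\begin{enumerate}
\item[(i)] $\max(h_1(x),h_2(x))\ge c\,d(x,Y)-C$ for all $x\in\X$;
\item[(ii)] every point of $Y$ is within distance $C$ of a point $x$ with $h_1(x)=h_2(x)\le C$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $g_1^{-1}g_2=qw_0q'$ and $g=g_1q$. By Proposition \ref{prop:h}(iii),
\[
h_1=gq^{-1}h\approx gh,\qquad h_2=gw_0q'h\approx gw_0h .
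\]
After translating we may assume $g=1$. Then (i) follows from Lemma \ref{lem:model}.

Fix $f\in F$. For $z\in E$ and $s>0$ we have $h(e^{z+sf}o)=-s$ and $h(e^{z+sw_0f}o)=sH(-w_0f)\ge s$. As $w_0E=E$, it follows that
\[
(h-w_0h)(e^{z+sf}o)\le-2s,\qquad (h-w_0h)(e^{z+sw_0f}o)\ge2s .
\]
Since $h_1-h_2\approx h-w_0h$, we can fix $s$, independently of $z$, so that $h_1-h_2$ has opposite signs at these two points. It then vanishes at some point $x$ of the segment joining them. We have $d(x,e^zo)\le s\|f\|$, hence $h(x)\le Ls\|f\|$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
If $E=\{0\}$, then $Y$ is a point, and by (i) the function $h_1$ is proper and bounded from below on $\Bis(h_1,h_2)$. If $E\ne\{0\}$, then $Y$ is unbounded, and by (ii) so is $\Bis(h_1,h_2)\cap\{h_1\le C\}$.
\end{proof}

\begin{rem}
In \cite[Section 4]{DRW} the property is also formulated for the single pair $(h,w_0h)$, restricted to the flat $e^\fa o$. Since this flat contains $Z$, Lemma \ref{lem:model} shows that this version is equivalent to $E=\{0\}$ as well.
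\end{rem}

\section{The measure on the space of horofunctions}\label{sec:measure}

Let $\cD$ be the closure of $\bigcup_t\iota_t(\X)$ for locally uniform convergence. It consists of $L$-Lipschitz functions, so it is locally compact by the Arzel\`a--Ascoli theorem. Vague convergence is understood in $\cD$. Put $\cD_s=\{u\in\cD\mid u(o)\le s\}$. Along with Theorem \ref{thm:measure} we will prove that
\begin{equation}\label{eq:mass}
\mu\{u\mid u(x)\le s\}=e^{2s}\qquad\text{for all }x\in\X,\ s\in\R .
\end{equation}

\subsection{Computation of the limit}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
Let $\Phi_F$ be the product of those factors of $\Phi$ whose root vanishes on $F$. Define a measure $\nu$ carried by $\cO$ by
\[
\nu(\phi)=\vol(F)\int_K\int_{V^\perp}\phi(ke^vh)\,e^{2\rho(v)}\Phi_F(v)\dd v\dd k .
\]
Here $\vol$ is Lebesgue measure on the affine space $F+V$, a unit mass if $F$ is a point. The roots occurring in $\Phi_F$ vanish on $V$, so $\Phi_F>0$ on the projection of the open chamber to $V^\perp$. Hence $\nu\ne0$.

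Let $\phi$ be either continuous with compact support on $\cD$, or the indicator function of some $\cD_s$. In both cases $\phi$ is bounded and vanishes outside $\cD_R$ for some $R>0$. In (S5) substitute $a=tf+v$, with $f\in F+V$ and $v\in V^\perp$. The Jacobian is $t^{\dim V}$ and $\rho(a)=t+\rho(v)$, so
\begin{multline}\label{eq:polar}
t^{-\dim V}e^{-2t}\int_\X\phi\circ\iota_t\dd\Leb\\
=\int_K\int_{F+V}\int_{V^\perp}\phi\big(ke^v\iota_t(e^{tf}o)\big)\,e^{2\rho(v)}\,\Phi(tf+v)\dd v\dd f\dd k .
\end{multline}
The function to which $\phi$ is applied takes the value $N(tf+v)-t$ at $o$.

\emph{Pointwise limit.} If $f\notin\overline F$, then $N(f)>1$. So this value tends to $+\infty$ and the integrand is eventually zero. If $f\in F$, the function converges to $ke^vh$ by Proposition \ref{prop:h}, and its value at $o$ is eventually equal to $H(v)=(ke^vh)(o)$. Also $\Phi(tf+v)\to\Phi_F(v)$ by Lemma \ref{lem:polytope}(iii). So for both kinds of $\phi$ the integrand tends to $\phi(ke^vh)e^{2\rho(v)}\Phi_F(v)$. The remaining set $\overline F\setminus F$ is negligible.

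\emph{Domination.} Let $t\ge1$. Where the integrand is non-zero we have $N(tf+v)\le t+R$. As the forms in $\Omega_F$ equal $1$ on $F+V$, this gives $H(v)\le R$. By the triangle inequality it also gives $N(f)\le1+R+N(-v)$. By Lemma \ref{lem:polytope}(ii) and homogeneity, there is $\epsilon>0$ with $\max(H,-\rho)\ge\epsilon\|\cdot\|$ on $V^\perp$. So $\rho(v)\le-\epsilon\|v\|$ as soon as $\|v\|>R/\epsilon$. Since $0\le\Phi\le1$, the integrand is bounded by a constant multiple of the integrable function
\[
e^{-2\epsilon\|v\|}\,\mathbf 1_{\{N(f)\le1+R+N(-v)\}} .
\]

Therefore \eqref{eq:polar} converges to $\nu(\phi)$, which is finite. For indicator functions this reads $t^{-\dim V}e^{-2t}m_{t+s}\to\nu(\cD_s)$. Comparing with the case $s=0$ gives $\nu(\cD_s)=e^{2s}\nu(\cD_0)$. In particular $\nu(\cD_0)>0$, because $\nu\neq0$. It follows that $m_t^{-1}(\iota_t)_*\Leb$ converges vaguely to $\mu=\nu/\nu(\cD_0)$.

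As a limit of invariant measures, $\mu$ is invariant, and \eqref{eq:mass} follows from the case $x=o$. By \eqref{eq:mass}, $\mu$ is finite on compact subsets of $G/\mathrm{Stab}(h)$. A homogeneous space has at most one invariant Radon measure up to a scalar \cite[Section 2.6]{Fol}.
\end{proof}

\subsection{Typical horofunctions}

\begin{lem}\label{lem:typical}
\begin{enumerate}
\item[(i)] For $\mu\otimes\mu$, almost every pair is generic.
\item[(ii)] Given a geodesic ray $\gamma$, we have $u(\gamma(t))\to+\infty$ for $\mu$-almost every $u$.
\end{enumerate}
\end{lem}

\begin{proof}
By Fubini's theorem, a Borel subset of a homogeneous space is null for an invariant Radon measure if its preimage in the group is Haar null. So (i) follows from (S4), since $P\subset Q$.

For (ii), by invariance we may assume that $\gamma(t)=e^{ta}o$ with $a\in\fa^+\setminus\{0\}$. By (S4) we need only consider $u=gh$ with $g^{-1}=pw_0p'$ and $p,p'\in P$. Now $p^{-1}h\approx h$, and $p'e^{ta}o$ stays at bounded distance from $e^{ta}o$. Hence
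\[
u(\gamma(t))=h(pw_0p'e^{ta}o)=h(e^{tw_0a}o)+O(1).
\]
This tends to $+\infty$, since $h(e^{tw_0a}o)\ge b(e^{tw_0a}o)=t\rho(a)$.
\end{proof}

\section{Ideal Poisson--Voronoi tessellations}\label{sec:ipvt}

\subsection{The lower envelope}

Let $\Pi$ be a Poisson process with intensity $\mu$; we refer to \cite{LP} for background. By \eqref{eq:mass}, for each $x$ the values $u(x)$, $u\in\Pi$, form a Poisson process on $\R$ with intensity $2e^{2s}\dd s$. Almost surely they are distinct, there are infinitely many of them, and only finitely many lie below any given level. So the \emph{lower envelope}
\[
\psi=\min_{u\in\Pi}u
\]
is an $L$-Lipschitz function, and
\begin{equation}\label{eq:law}
\PP(\psi(x)>s)=\exp(-e^{2s})\qquad\text{for all }x\in\X,\ s\in\R .
\end{equation}

The cells $\cC_u=\{u=\psi\}$ are closed and cover $\X$. The ball of radius $r$ about $o$ meets $\cC_u$ only if $u(o)\le\psi(o)+2Lr$, so they form a locally finite family. Almost surely no side meets a fixed countable dense set, so the sides have empty interior. The cells therefore do form a tessellation.

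\begin{lem}\label{lem:envelope}
\begin{enumerate}
\item[(i)] Almost surely, $\psi(x)-\log(2+d(o,x))$ is bounded from above on $\X$.
\item[(ii)] Given a geodesic ray $\gamma$, almost surely $\limsup_{n\to\infty}\psi(\gamma(n))=+\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Volume grows at most exponentially, so for some $A$ and all $n\ge1$ the ball of radius $n$ about $o$ is covered by at most $e^{An}$ unit balls. By \eqref{eq:law}, the probability that $\psi>\log n$ at one of their centers is at most $e^{An-n^2}$. By the Borel--Cantelli lemma, almost surely $\psi\le\log n+L$ on this ball for all large $n$.

(ii) Call the upper limit $\ell$. By Lemma \ref{lem:typical}(ii), almost surely every $u\in\Pi$ tends to $+\infty$ along $\gamma$. So for each $j$, deleting the finitely many $u\in\Pi$ with $u(o)\le j$ does not change $\ell$. Thus $\ell$ agrees almost surely with a tail variable of the independent sequence
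\[
\Pi\cap\{u\mid j<u(o)\le j+1\},\qquad j=0,1,2,\dots
\]
By Kolmogorov's zero--one law, $\ell$ is almost surely a constant in $[-\infty,+\infty]$. For every $s\in\R$, Fatou's lemma and \eqref{eq:law} give
\[
\PP(\ell\ge s)\ge\limsup_{n\to\infty}\PP\big(\psi(\gamma(n))>s\big)=\exp(-e^{2s})>0 .
\]
So the constant is $+\infty$.
\end{proof}

\subsection{Sides of the tessellation}

\begin{proof}[Proof of Theorems \ref{thm:dichotomy} and \ref{thm:shape}]
The Mecke formula \cite[Theorem 4.4]{LP} states that, for measurable $\chi\ge0$,
\[
\mathbb E\sum_{h_1\ne h_2\in\Pi}\chi(h_1,h_2,\Pi)=\iint\mathbb E\,\chi\big(h_1,h_2,\Pi\cup\{h_1,h_2\}\big)\dd\mu(h_1)\dd\mu(h_2).
\]
Take for $\chi$ the indicator that the conclusion fails for the side between $h_1$ and $h_2$. By Lemma \ref{lem:typical}(i), it is then enough to fix a generic pair $(h_1,h_2)$ and to prove the conclusions almost surely for its side in the tessellation of $\Pi\cup\{h_1,h_2\}$. This side is
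\[
S=\{x\in\X\mid h_1(x)=h_2(x)\le\psi(x)\}.
\]
Let $Y$ and $C$ be given by Proposition \ref{prop:bis}.\footnote{For Theorem \ref{thm:shape}, note that $Y$ can be chosen measurably for almost all pairs: pick $g_1,g_2$ by a Borel section of $G\to\cO$, and factor $g_1^{-1}g_2$ by (S4). The preimage of a conull set of pairs is used here in the form that $Qw_0Q$ is a homogeneous space of $Q\times Q$, so the factorization $g_1^{-1}g_2=qw_0q'$ has a Borel choice on all of it.}

By Proposition \ref{prop:bis}(i) and Lemma \ref{lem:envelope}(i), almost surely there is $C'$ such that
\begin{equation}\label{eq:log}
c\,d(x,Y)\le\log\big(2+d(o,x)\big)+C'\qquad\text{for all }x\in S .
\end{equation}
If $E=\{0\}$, then $Y$ is a point, and \eqref{eq:log} shows that $S$ is bounded.

If $E\ne\{0\}$, let $\gamma$ be a ray in $Y$. Proposition \ref{prop:bis}(ii) gives points $x_n$ with $d(x_n,\gamma(n))\le C$ and $h_1(x_n)=h_2(x_n)\le C$. By Lemma \ref{lem:envelope}(ii), almost surely
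\[
\psi(x_n)\ge\psi(\gamma(n))-LC>C
\]
for infinitely many $n$. These $x_n$ belong to $S$, so $S$ is unbounded. In view of Theorem \ref{thm:criterion}, this proves Theorem \ref{thm:dichotomy}.

The points $x_n$ converge to the endpoint of $\gamma$. Using countably many rays with dense endpoints, we see that almost surely $S$ accumulates at every point of $\vis Y$. Conversely, by \eqref{eq:log} a divergent sequence in $S$ is at sublinear distance from its projection to $Y$. By non-positive curvature the two sequences have the same accumulation points in $\vis\X$, and these lie in $\vis Y$. Together with \eqref{eq:log}, this proves Theorem \ref{thm:shape}.
\end{proof}

\subsection{Examples}

We end by recovering the basic examples of \cite{DRW}.

If $F$ is a vertex, then $E=\{0\}$ and the sides are bounded. This covers rank one. If $w_0$ acts as $-1$ on $\fa$, then $E=V$, so the sides are bounded only when $F$ is a vertex.

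Let $N=\max_{w\in W}\omega\circ w$ with $\omega$ strictly dominant. Let $\tau_1,\dots,\tau_r$ generate the extremal rays of $\fa^+$, with $\rho(\tau_i)=1$. The unit ball meets $\fa^+$ in the simplex with vertices $0$ and $\tau_i/\omega(\tau_i)$. So $F$ is a vertex whenever $\min_i\omega(\tau_i)$ is attained only once, which holds for almost every $\omega$.

For $\omega=\rho$, on the other hand, $E=V=\ker\rho$ and $H=\rho$. Each $f\in F$ is regular, so \eqref{eq:h} shows that $h$ is $U$-invariant, and hence $h=b$. The tessellation is then the Riemannian one of \cite{FMW}. In rank $r\ge2$ we recover the unboundedness of its sides \cite[Theorem 6.1]{FMW}, and Theorem \ref{thm:shape} adds that the limit set of each side is a sphere of dimension $r-2$.

\begin{thebibliography}{DGKRW25}

\bibitem[Bhu19]{Bhu} S.~Bhupatiraju, \emph{The low-intensity limit of Bernoulli--Voronoi and Poisson--Voronoi measures}, Ph.D. thesis, Indiana University, 2019.

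\bibitem[BCP25]{BCP} T.~Budzinski, N.~Curien and B.~Petri, \emph{On Cheeger constants of hyperbolic surfaces}, Invent. Math. \textbf{242} (2025), 511--530.

\bibitem[D'A26]{DA} M.~D'Achille, \emph{Ideal Poisson--Voronoi tessellations beyond hyperbolic spaces}, Electron. Commun. Probab. \textbf{31} (2026), 1--12.

\bibitem[DCEL\"U26]{DCELU} M.~D'Achille, N.~Curien, N.~Enriquez, R.~Lyons and M.~\"Unel, \emph{Ideal Poisson--Voronoi tessellations on hyperbolic spaces}, Ann. Probab. \textbf{54} (2026), 846--891.

\bibitem[DGKRW25]{DGKRW} M.~D'Achille, J.~Greb\'ik, A.~Khezeli, K.~Recke and A.~Wilkens, \emph{Vanishing uniqueness thresholds in Voronoi percolation on products}, arXiv:2511.23317.

\bibitem[DK26]{DK} M.~D'Achille and A.~Khezeli, \emph{Convergence towards ideal Poisson--Voronoi tessellations with a focus on Diestel--Leader graphs}, arXiv:2606.30517.

\bibitem[DRW26]{DRW} C.~Davalo, J.~M.~Riestenberg and A.~Wienhard, \emph{Ideal Poisson--Voronoi tessellations for Finsler metrics on symmetric spaces}, arXiv:2610.17045.

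\bibitem[Ebe96]{Ebe} P.~Eberlein, \emph{Geometry of nonpositively curved manifolds}, University of Chicago Press, 1996.

\bibitem[Fol95]{Fol} G.~B.~Folland, \emph{A course in abstract harmonic analysis}, CRC Press, 1995.

\bibitem[FMW23]{FMW} M.~Fr\k{a}czyk, S.~Mellick and A.~Wilkens, \emph{Poisson--Voronoi tessellations and fixed price in higher rank}, Ann. of Math., to appear, arXiv:2307.01194.

\bibitem[Hel84]{Hel} S.~Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

\bibitem[KL18]{KL} M.~Kapovich and B.~Leeb, \emph{Finsler bordifications of symmetric and certain locally symmetric spaces}, Geom. Topol. \textbf{22} (2018), 2533--2646.

\bibitem[Kna02]{Kna} A.~W.~Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem[Kos73]{Kos} B.~Kostant, \emph{On convexity, the Weyl group and the Iwasawa decomposition}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 413--455.

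\bibitem[LP17]{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson process}, Cambridge University Press, 2017.

\bibitem[Mau07]{Mau} F.~Maucourant, \emph{Homogeneous asymptotic limits of Haar measures of semisimple linear groups and their lattices}, Duke Math. J. \textbf{136} (2007), 357--399.

\end{thebibliography}

\end{document}
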